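\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[textwidth=390pt,textheight=648pt]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ideal hyperbolic polyhedra and\\ the areas of Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Rivin's theorem that every complete
  hyperbolic metric of finite area on a punctured sphere is induced on
  a unique convex ideal polyhedron. Horocycles at all cusps but one
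  divide the surface into Voronoi cells. An elementary convex
  minimization gives each cell area $2\pi$, or at most $2\pi$ if it
  reaches the remaining cusp. Replacing hyperbolic by euclidean
  triangles turns these areas into angles, and produces the planar
  Voronoi diagram of the vertices of the polyhedron.

  \vspace{\baselineskip}\noindent 57M50, 52B10, 52C26, 49Q22
\end{abstract}

\section{Introduction}

The subject of this article is the correspondence between hyperbolic
punctured spheres and convex ideal polyhedra. Our aim is an elementary
proof of the following theorem.

\begin{theorem}[Rivin~\cite{rivin}]
  \label{thm:rivin}
  Let $S$ be a complete hyperbolic surface of finite area,
  homeomorphic to a sphere with $n$ punctures. Then there are a convex
  ideal polyhedron $P\subset H^{3}$ and an isometry
  $f:S\to\partial P$. If $f':S\to\partial P'$ is another such
  isometry, then $f'=g\circ f$ for an isometry $g$ of $H^{3}$.
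\end{theorem}

Here $P$ is the convex hull of finitely many ideal points, and
$\partial P$ carries the path metric. If the points lie on a circle,
then $P$ is a polygon and $\partial P$ denotes its double. We call $f$
a \emph{realization} of $S$. Note that $S$ has area $2\pi(n-2)$, so
$n\geq3$.

Rivin's proof follows Alexandrov's method. It combines a rigidity
theorem in the style of Cauchy with invariance of domain and an
analysis of degenerating polyhedra. Springborn~\cite{springborn} gave
a constructive proof, which builds on the theory of discrete conformal
maps~\cite{bps,glsw}. He distinguishes one cusp, varies the horocycles
at the other $n-1$ cusps, and minimizes a convex function subject to
lower bounds on the variables. His function is a sum of Lobachevsky
function terms over an ideal Delaunay triangulation that changes with
the variables. Controlling it takes the Epstein--Penner
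construction~\cite{ep}, Akiyoshi's finiteness theorem~\cite{akiyoshi},
a proof of differentiability across edge flips, and a study of limits
at infinity.

We keep Springborn's variables and constraints, and observe that the
euclidean angles one has to prescribe are the \emph{hyperbolic areas
  of Voronoi cells} in $S$. The function to be minimized can therefore
be written as
\begin{equation*}
  E(u)=2\pi\sum_{v}u_{v}-\int_{S}\min_{v}\,(d_{v}+u_{v})\,dA,
\end{equation*}
where $d_{v}$ is the signed distance from a horocycle at the cusp
$v$. In this form its convexity, gradient and growth can be read off
directly (see Section~\ref{sec:variational}), and none of the tools
just listed is needed. The polyhedron is then obtained from the
Voronoi cells in Section~\ref{sec:polyhedra}. Reversing this
construction gives uniqueness (see Section~\ref{sec:proof}). Two-sided
polygons require no separate argument.

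Besides basic hyperbolic geometry we use three textbook facts. A
complete simply connected flat surface is isometric to $\C$. A local
isometry from a complete surface to a connected one is a covering. The
Voronoi diagram of a finite set in $\C$ is dual to its Delaunay
decomposition.

Several ingredients have a history. Voronoi cells of horocycles, and
their subdivision into triangles, go back to Bowditch and
Epstein~\cite{be}; see also Lutz~\cite{lutz}. Prescribing the measures
of weighted Voronoi cells by a function like $E$ is the standard
method of semi-discrete optimal transport~\cite{aha,glsy}.
Oliker~\cite{oliker} applied optimal transport to Alexandrov's problem
of prescribed curvature, and Bertrand~\cite{bertrand} to its analog
for compact hyperbolic orbifolds. Lin and Liu~\cite{linliu} recently
expressed discrete cone angles through the Voronoi cells of horocycles
in order to prove a comparison principle. The identity between angle
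and area is an instance of the Gauss--Bonnet formula, and we claim no
priority for it. What appears to be new is its use to reduce
Theorem~\ref{thm:rivin} to a transport problem on $S$.

Theorem~\ref{thm:rivin} is equivalent to discrete uniformization of
spheres~\cite{springborn}. For a variational proof of its Fuchsian
analog see Prosanov~\cite{prosanov}, and for extensions to infinitely
many vertices see Luo, Luo, Rao and Zhao~\cite{llrz}. In
Section~\ref{sec:highergenus} we explain how our minimization also
gives the discrete uniformization theorem of Gu, Luo, Sun and
Wu~\cite{glsw}.

\section{Overview: Angles from areas}
\label{sec:overview}

A hyperbolic triangle with angles $0,\alpha,\beta$ has area
$\pi-\alpha-\beta$. This is also the third angle of a euclidean
triangle with angles $\alpha,\beta$. We will cut $S$ into hyperbolic
triangles with an ideal vertex and replace each of them by such a
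euclidean triangle. The total area of the triangles at a cusp then
becomes a cone angle. If these areas are right, the euclidean
triangles, together with some infinite sectors, form a plane. The
cusps become points of this plane, and these points and $\infty$ are
the vertices of $P$ in the half-space model.

To fix the sizes of the triangles, let $a>0$ and
$-\frac{\pi}{2}\leq\varphi_{1}<\varphi_{2}\leq\frac{\pi}{2}$, and
define subsets of the upper half-plane $H^{2}$ and of $\C$ by
\begin{align*}
  T&=\{x+iy\in H^{2}\;|\;\sin\varphi_{1}\leq ax\leq\sin\varphi_{2},\;
     x^{2}+y^{2}\geq a^{-2}\},\\
  T^{*}&=\{\rho e^{i\varphi}\;|\;\varphi_{1}\leq\varphi\leq\varphi_{2},\;
         \rho\geq0,\;\rho\cos\varphi\leq a\}
\end{align*}
(see Figure~\ref{fig:companions}). The \emph{apex} of $T$ is $\infty$
and that of $T^{*}$ is $0$. The sides through the apex are the
\emph{legs}, and the third side is the \emph{base}. If
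$\varphi_{j}=\pm\frac{\pi}{2}$, the base is infinite at that end. The
corresponding leg of $T^{*}$ is then parallel to the base, and we
count the base angle there as $0$.

We equip $T$ with the function $b=-\log y$, the signed distance from a
horocycle centered at the apex, and $T^{*}$ with the distance $\rho$
from the apex. Every hyperbolic triangle with a horocycle at an ideal
apex has the form $T$, uniquely up to reflection. Likewise, every
euclidean triangle with an apex has the form $T^{*}$. We call $T$ and
$T^{*}$ \emph{companions}.

\begin{figure}
  \centering
  \begin{tikzpicture}[font=\small]
    \fill[black!10] (110:2) arc (110:40:2) -- (1.532,3.3) -- (-0.684,3.3) -- cycle;
    \draw (-2.3,0) -- (2.3,0);
    \draw[dotted] (2,0) arc (0:180:2);
    \draw[thick] (-0.684,3.3) -- (110:2) arc (110:40:2) -- (1.532,3.3);
    \draw[dashed] (0,0) -- (40:2);
    \node at (1.15,0.45) {$1/a$};
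    \node at (-0.45,2.17) {$\alpha$};
    \node at (1.35,1.85) {$\beta$};
    \node at (0.45,2.8) {$T$};
    \begin{scope}[shift={(4.3,0.9)}]
      \filldraw[thick,fill=black!10] (0,0) -- (2,-0.728) -- (2,2.384) -- cycle;
      \draw[dashed] (0,0) -- (2,0);
      \node[left] at (0,0) {$0$};
      \node[right] at (2,0) {$a$};
      \node at (1.8,-0.42) {$\alpha$};
      \node at (1.82,1.8) {$\beta$};
      \node at (1.3,0.7) {$T^{*}$};
    \end{scope}
  \end{tikzpicture}
  \caption{Companion triangles}
  \label{fig:companions}
\end{figure}

\begin{lemma}[companions]
  \label{lem:companions}
  (i) The map $x+iy\mapsto y^{-1}e^{i\arcsin(ax)}$ is a homeomorphism
  $T\to T^{*}\setminus\{0\}$. It respects base and legs, and under it
  $\rho=e^{b}$.

  (ii) The triangles $T$ and $T^{*}$ have the same base angles. The
  area of $T$ is the apex angle of $T^{*}$.

  (iii) The minimum of $b$ on the complete geodesic containing the
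  base of $T$ is $\log a$.
\end{lemma}

\begin{proof}
  With $ax=\sin\varphi$ and $y=1/\rho$, the inequality
  $x^{2}+y^{2}\geq a^{-2}$ becomes $\rho\cos\varphi\leq a$. The base
  angles of both triangles are $\frac{\pi}{2}+\varphi_{1}$ and
  $\frac{\pi}{2}-\varphi_{2}$. The semicircle has height $1/a$.
\end{proof}

Triangles will be glued in only two ways: along legs, matching the
values of $b$ or $\rho$, and along the common base of two mirror
images, where the reflection respects $b$ or $\rho$. By (i), such
gluings of hyperbolic triangles correspond to such gluings of their
companions. By (ii), the angle sums at base vertices are the same on
both sides.

After gluing, we will recognize Voronoi cells by the following lemma.

\begin{lemma}[recognizing Voronoi cells]
  \label{lem:recognize}
  Consider a locally finite tiling of $\C$ or $H^{2}$ by convex
  polygons, each with a distinguished boundary point $\xi$, its
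  apex. In $\C$, let $\delta_{\xi}$ be the distance from $\xi$. In
  $H^{2}$, assume that $\xi$ is ideal and let $\delta_{\xi}$ be the
  signed distance from a horocycle centered at $\xi$, negative
  inside. If a continuous function $m$ equals $\delta_{\xi}$ on every
  polygon with apex $\xi$, then $m=\min_{\xi}\delta_{\xi}$.
\end{lemma}

\begin{proof}
  The function $m$ is $1$-Lipschitz. So
  $m(p)\leq\delta_{\xi}(q)+d(p,q)$ for every point $p$ and every $q$
  in a polygon with apex $\xi$. As $q$ tends to $\xi$ along a
  geodesic, the right-hand side tends to $\delta_{\xi}(p)$.
\end{proof}

\section{Voronoi decompositions}
\label{sec:voronoi}

Let $S=H^{2}/\Gamma$ be as in Theorem~\ref{thm:rivin}. Fix a cusp
$v_{\infty}$, and let $V$ be the set of the \emph{other} $n-1$
cusps. A \emph{decoration} is a choice of a horocycle at each
$v\in V$. The horocycles may intersect themselves and each other. They
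lift to a $\Gamma$-invariant family of horocycles in $H^{2}$. For the
lift centered at $\xi$, let $b_{\xi}$ be the signed distance from it,
negative inside. If $\xi\in\R$ and the lift has euclidean diameter
$D_{\xi}$, then
\begin{equation}
  \label{eq:b}
  b_{\xi}(x+iy)=\log\frac{(x-\xi)^{2}+y^{2}}{D_{\xi}\,y}.
\end{equation}
Define
\begin{equation}
  \label{eq:h}
  h=\min_{\xi}b_{\xi},\qquad C_{\xi}=\{p\in H^{2}\;|\;h(p)=b_{\xi}(p)\}.
\end{equation}

For large $s$ the horodisks $\{b_{\xi}<-s\}$ are disjoint. Hence $h$
is locally the minimum of finitely many $b_{\xi}$, and $C_{\xi}$
contains $\{b_{\xi}<-s\}$. For $\xi\neq\eta$, the set
$\{b_{\xi}=b_{\eta}\}$ is a geodesic, and the reflection in it
exchanges $b_{\xi}$ and $b_{\eta}$. So the \emph{Voronoi cells}
$C_{\xi}$ are convex polygons forming a locally finite tiling of
$H^{2}$. At a vertex $p$ at least three cells $C_{\xi}$ meet. The
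edges at $p$ bisect the angles between cyclically consecutive rays
$p\xi$, so each cell has an angle less than $\pi$ at $p$.

The function $h$ and the tiling descend to $S$. We write
$C_{v}\subset S$ for the cell of $v\in V$ and $A_{v}$ for its
area. Near the undecorated cusp, the cells look as follows.

\begin{lemma}[the cusp $v_{\infty}$]
  \label{lem:spikes}
  Choose the half-plane model so that $\infty$ is a lift of
  $v_{\infty}$. Then the diameters $D_{\xi}$ attain a maximum
  $D$. Above some height, the Voronoi decomposition consists of
  vertical strips, one for each $\xi$ with $D_{\xi}=D$. They are
  separated by the vertical lines halfway between consecutive such
  $\xi$.
\end{lemma}

\begin{proof}
  The horocycles are invariant under a translation $x\mapsto x+L$, and
  they bound disjoint disks after shrinking by a common factor. So for
  each $\varepsilon>0$, only finitely many per period have diameter
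  greater than $\varepsilon$. Hence there is a largest diameter $D$,
  and all smaller ones are at most some $D'<D$. By~\eqref{eq:b}, the
  minimum of $ye^{b_{\xi}}$ over the horocycles of diameter $D$ is at
  most $(L^{2}+y^{2})/D$, while $ye^{b_{\xi}}\geq y^{2}/D'$ for all
  others. For large $y$, the minimum in~\eqref{eq:h} is therefore
  attained exactly by those $\xi$ with $D_{\xi}=D$ that are closest to
  $x$.
\end{proof}

We call these strips, and their images in $S$, \emph{spikes}. A cell
is \emph{outer} if it has a spike. Since $h$ tends to $+\infty$ in the
cusp $v_{\infty}$ and to $-\infty$ in all other cusps, a cell is outer
if and only if $h$ is unbounded above on it.

\begin{lemma}[Voronoi triangles]
  \label{lem:triangles}
  The triangles whose apex is $\xi$ and whose base is an edge of
  $C_{\xi}$ tile $C_{\xi}$. Equipped with the functions $b_{\xi}$,
  they decompose $S$ into finitely many triangles glued as in
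  Section~\ref{sec:overview}. If $C_{v}$ has $k$ spikes, then
  $A_{v}\geq k\pi$.
\end{lemma}

\begin{proof}
  Along a geodesic ray in $C_{\xi}$ that does not end at $\xi$, we
  have $h=b_{\xi}\to+\infty$. So the ray eventually runs vertically up
  a spike. In particular, the infinite ends of edges are the sides of
  spikes. The rest of the edges lies in a compact part of $S$, so $S$
  contains only finitely many edges.

  A geodesic issuing from $\xi$ either leaves $C_{\xi}$ through an
  edge or runs up a spike. In the second case it is the line $x=\xi$
  in Lemma~\ref{lem:spikes}, which is the common leg of the triangles
  over the two sides of the spike. So the triangles tile
  $C_{\xi}$. Two triangles with a common base are mirror images,
  because the base lies on a geodesic $\{b_{\xi}=b_{\eta}\}$.

  Adding the areas of the triangles with apex $v$ gives
  \begin{equation}
    \label{eq:GB}
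    A_{v}=\sum(\pi-\theta),
  \end{equation}
  where $\theta<\pi$ runs through the angles of $C_{v}$ at its
  vertices and spikes. A spike has $\theta=0$ and contributes $\pi$.
\end{proof}

\section{The variational principle}
\label{sec:variational}

\begin{definition}[balanced decoration]
  A decoration is \emph{balanced} if $A_{v}\leq2\pi$ for all $v\in V$,
  and $A_{v}=2\pi$ whenever $C_{v}$ is not outer.
\end{definition}

Moving all horocycles by the same distance adds a constant to $h$ and
does not change the cells. We call this a \emph{shift}.

\begin{proposition}
  \label{prop:balanced}
  There is a balanced decoration, and it is unique up to shifts.
\end{proposition}

The rest of this section proves Proposition~\ref{prop:balanced}. In
the model of Lemma~\ref{lem:spikes}, take as reference the decoration
for which the largest lift of each horocycle has diameter $1$. Let
$d_{v}$ be the minimum of its functions $b_{\xi}$ over the lifts $\xi$
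of $v$. This is a $1$-Lipschitz function on $S$. It is integrable,
because the area of a cusp beyond depth $s$ decays like $e^{-s}$.

Decorations are parametrized by $u\in\R^{V}$, where the horocycle at
$v$ is moved a distance $u_{v}$ towards its cusp. This multiplies the
diameters of its lifts by $e^{-u_{v}}$. So the function~\eqref{eq:h}
becomes $h_{u}=\min_{v}(d_{v}+u_{v})$, and by Lemma~\ref{lem:spikes},
\begin{equation}
  \label{eq:outer}
  C_{v}(u)\text{ is outer}\quad\Longleftrightarrow\quad u_{v}=\min u.
\end{equation}
Define
\begin{equation*}
  E(u)=2\pi\sum_{v\in V}u_{v}-\int_{S}h_{u}\,dA.
\end{equation*}
At each point of $S$, the value of $h_{u}$ is a concave function of
$u$ that is $1$-Lipschitz for the maximum norm. So $E$ is convex and
continuous. Off the Voronoi edges, $\partial h_{u}/\partial u_{v}$
exists and is the indicator function of $C_{v}(u)$. By dominated
convergence,
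\begin{equation}
  \label{eq:gradient}
  \frac{\partial E}{\partial u_{v}}(u)=2\pi-A_{v}(u).
\end{equation}

\paragraph{Existence.}
We minimize $E$ on the orthant $u\geq0$. Let $u_{w}$ be the smallest
of the $n-1$ coordinates of $u$. Since $h_{u}\leq d_{w}+u_{w}$ and $S$
has area $2\pi(n-2)$,
\begin{equation*}
  E(u)\geq2\pi\Big(\sum_{v\in V}u_{v}-(n-2)u_{w}\Big)-\int_{S}d_{w}\,dA
  \geq2\pi\max u-\mathrm{const}.
\end{equation*}
So $E$ attains its minimum at some $u\geq0$. There,
\eqref{eq:gradient} gives $A_{v}\leq2\pi$, with equality if
$u_{v}>0$. If $u_{v}=0$, then $C_{v}$ is outer
by~\eqref{eq:outer}. Thus $u$ is balanced.

\paragraph{Uniqueness.}
Let $u$ and $u'$ be balanced, and shift them so that
$\min u=\min u'=0$. By~\eqref{eq:outer}, $A_{v}(u)<2\pi$ implies
$u_{v}=0\leq u'_{v}$. Moreover, $h_{u'}-h_{u}\leq u'_{v}-u_{v}$ on
$C_{v}(u)$. Hence
\begin{equation}
  \label{eq:unique}
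  \int_{S}(h_{u'}-h_{u})\,dA
  \leq\sum_{v\in V}A_{v}(u)\,(u'_{v}-u_{v})
  \leq2\pi\sum_{v\in V}(u'_{v}-u_{v}).
\end{equation}
Exchanging $u$ and $u'$ shows that equality holds throughout. So
$h_{u'}-h_{u}=u'_{v}-u_{v}$ on each cell $C_{v}(u)$. A continuous
function with finitely many values on the connected surface $S$ is
constant. As no cell is empty, $u'-u$ is constant.\qed

\begin{remark}
  Minimizing $E$ is dual to the problem of transporting the area of
  $S$ to the cusps $v\in V$ at cost $d_{v}$, where each cusp has
  capacity $2\pi$. A comparison of gradients shows that $E$ is the
  target function of~\cite{springborn}, up to an additive constant and
  a translation of the variables. We use neither fact.
\end{remark}

\section{Polyhedra from balanced decorations}
\label{sec:polyhedra}

Fix a balanced decoration. Replace each triangle of
Lemma~\ref{lem:triangles} by its companion, keeping the gluings. The
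companions with apex $v$ close up around a point $z_{v}$ with total
angle $A_{v}$. If $A_{v}<2\pi$, then $C_{v}$ is outer, and by
Lemma~\ref{lem:triangles} it has exactly one spike and
$A_{v}\geq\pi$. In this case, cut along the infinite leg that runs up
the spike, and insert a euclidean sector with apex $z_{v}$ and angle
$2\pi-A_{v}$.

\begin{proposition}[the plane]
  \label{prop:plane}
  The resulting surface is isometric to $\C$. The bases of the
  triangles are the edges of the euclidean Voronoi diagram of
  $Z=\{z_{v}\;|\;v\in V\}$.
\end{proposition}

\begin{proof}
  Before the sectors are inserted, the surface is homeomorphic to $S$
  with the punctures in $V$ filled in, that is, to a plane. Inserting
  the sectors does not change this. The total angle is $2\pi$ at each
  base vertex by Lemma~\ref{lem:companions}~(ii), and at each $z_{v}$
  by construction. On each piece, let $\rho$ be the distance from the
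  apex. This defines a proper $1$-Lipschitz function, so the surface
  is complete. Being flat and simply connected, it is isometric to
  $\C$.

  By Lemma~\ref{lem:recognize}, $\rho$ is the distance from $Z$, so
  each piece lies in the Voronoi cell of its apex. Pieces sharing a
  leg have the same apex. Pieces sharing a base have different apices,
  because they are mirror images. So the bases are the Voronoi edges.
\end{proof}

A \emph{node} of a Voronoi decomposition is a vertex or an infinite
end of an edge. Thus every edge joins two nodes. In $\C$, the infinite
nodes divide a neighborhood of infinity into regions, which we again
call spikes. By Proposition~\ref{prop:plane}, the cells, edges, nodes
and spikes in $S$ correspond to those in $\C$.

Let $P(Z)$ be the convex hull of $Z\cup\{\infty\}$ in the half-space
model $H^{3}=\C\times\R_{>0}$. Its support planes lie over circles
with no point of $Z$ inside, and over support lines of $Z$. So by the
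duality of Voronoi and Delaunay decompositions~\cite{akl},
$\partial P(Z)$ consists of one ideal polygon $F_{c}$ for each node
$c$:
\begin{itemize}
\item If $c$ is a vertex, $F_{c}$ is spanned by the points of $Z$
  nearest to $c$. It lies on a hemisphere centered at $c$.
\item If $c$ is an infinite end of the edge between the cells of $z$
  and $z'$, then $F_{c}$ is the vertical triangle $zz'\infty$.
\end{itemize}
For each edge, between the cells of $z$ and $z'$ say, the polygons of
its two nodes are glued along $zz'$. For each spike, in the cell of
$z$ say, the triangles of its two bounding nodes are glued along
$z\infty$. There are no other gluings. If $Z$ lies on a line, the
edges are parallel lines, every triangle occurs twice, and this
describes the two-sided polygon. In either case, $\partial P(Z)$ is a
complete hyperbolic sphere with $n$ cusps, of area $2\pi(n-2)$.

\begin{proposition}[the polyhedron]
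  \label{prop:polyhedron}
  There is an isometry $\Phi:\partial P(Z)\to S$ that takes $z_{v}$ to
  $v$ and $\infty$ to $v_{\infty}$.
\end{proposition}

\begin{proof}
  For $z\in Z$, the function
  \begin{equation*}
    B_{z}(\zeta,t)=\log\frac{|\zeta-z|^{2}+t^{2}}{2t}
  \end{equation*}
  is the signed distance from a horosphere centered at $z$. On any
  hyperbolic plane with ideal point $z$, it restricts to the signed
  distance from a horocycle.

  \emph{1.~The map on a polygon.} Let $c$ be a node in $\C$, and let
  $p$ be a lift to $H^{2}$ of the corresponding node in $S$. If $p$ is
  infinite, we also write $p$ for its ideal endpoint. The cells
  $C_{\xi}$ at $p$ correspond to the cells at $c$, and hence to points
  $z\in Z$. Let $Q_{p}$ be the ideal polygon spanned by these $\xi$,
  together with $p$ if $p$ is infinite. We claim that there is an
  isometry $F_{c}\to Q_{p}$ that takes each $z$ to the corresponding
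  $\xi$, and $B_{z}$ to $b_{\xi}$. For the last property it suffices
  to compare the two functions at one point.

  Suppose $c$ is a vertex. By Lemma~\ref{lem:companions}, the segments
  $cz$ have length $R=e^{h(p)}$ and form the same angles as the rays
  $p\xi$. On the hemisphere containing $F_{c}$, the geodesic rays from
  the top point $(c,R)$ to the points $z$ also form these angles. So
  there is an isometry from the hemisphere to $H^{2}$ taking $(c,R)$
  to $p$ and each $z$ to its $\xi$. Moreover,
  $B_{z}(c,R)=\log R=b_{\xi}(p)$.

  Suppose $c$ is infinite. Take the isometry from the ideal triangle
  $zz'\infty$ to the ideal triangle $\xi\eta p$. Let $a$ be the
  parameter of the two triangles based on the edge of $p$, so that
  $|z-z'|=2a$. The foot of the perpendicular from $\infty$ to $zz'$ is
  $(\frac{z+z'}{2},a)$, where $B_{z}=B_{z'}=\log a$. The perpendicular
  from $p$ to $\xi\eta$ is the geodesic $\{b_{\xi}=b_{\eta}\}$. On it,
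  $b_{\xi}$ is minimal at the foot, so $b_{\xi}=b_{\eta}=\log a$ there
  by Lemma~\ref{lem:companions}~(iii). This proves the claim.

  Define $\Phi$ on $F_{c}$ as the composition $F_{c}\to Q_{p}\to S$.
  It does not depend on the choice of the lift $p$.

  \emph{2.~The maps fit together.} Let two polygons be glued along a
  side with endpoint $z\in Z$. Lift the corresponding edge or spike to
  $H^{2}$, and let $p$ and $q$ be its two nodes. The maps to $Q_{p}$
  and $Q_{q}$ take the common side to the same geodesic, and both take
  $B_{z}$ to $b_{\xi}$. Since $B_{z}$ is an arc length parameter, they
  agree on this side. We check that $Q_{p}$ and $Q_{q}$ lie on
  opposite sides of the geodesic.

  For a spike this is clear from Lemma~\ref{lem:spikes}: the triangles
  are $\xi'\xi\infty$ and $\xi\xi''\infty$ with $\xi'<\xi<\xi''$.

  For an edge between $C_{\xi}$ and $C_{\eta}$, extend the edge to a
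  complete geodesic. It crosses $\xi\eta$. Name its ideal endpoints so
  that $\omega_{p},p,q,\omega_{q}$ occur in this order. We claim that
  $Q_{p}$ lies on the same side of $\xi\eta$ as $\omega_{p}$. If $p$
  is infinite, then $p=\omega_{p}$ is the third vertex of $Q_{p}$. If
  $p$ is a vertex, then $p\xi$ and $p\eta$ are consecutive among the
  rays from $p$ to the vertices of $Q_{p}$, and the ray $p\omega_{q}$
  runs between them. So the open ideal arc from $\xi$ to $\eta$ that
  contains $\omega_{q}$ contains no vertex of $Q_{p}$. This proves the
  claim, and by symmetry $Q_{q}$ lies on the side of $\omega_{q}$.

  \emph{3.~Conclusion.} By step~2, $\Phi$ is a local isometry. Since
  $\partial P(Z)$ is complete, $\Phi$ is a covering. Both surfaces
  have area $2\pi(n-2)$, so its degree is one.
\end{proof}

We call $\Phi^{-1}:S\to\partial P(Z)$ a \emph{standard realization} of
$(S,v_{\infty})$. Its construction involved only two choices. One is
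the balanced decoration, which is unique up to shifts, and a shift
scales all companions by a common factor. The other is the
identification with $\C$ in Proposition~\ref{prop:plane}. Hence any
two standard realizations of $(S,v_{\infty})$ differ by a similarity
of $\C$, extended to an isometry of $H^{3}$.

\section{Proof of Theorem~\ref{thm:rivin}}
\label{sec:proof}

Existence follows from Propositions~\ref{prop:balanced},
\ref{prop:plane} and~\ref{prop:polyhedron}. For uniqueness we run the
construction backwards.

\begin{lemma}[every configuration occurs]
  \label{lem:reverse}
  For every set $Z\subset\C$ of $n-1\geq2$ points, there is a surface
  $S'$ with a distinguished cusp that has a standard realization
  $S'\to\partial P(Z)$.
\end{lemma}

\begin{proof}
  For each $z\in Z$ and each edge of its euclidean Voronoi cell, form
  the triangle with apex $z$ and this edge as base. Triangles with a
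  common base are mirror images. The rays from $z$ that do not leave
  the cell form a convex cone, of angle $\kappa_{z}\geq0$ say, and the
  triangles cover the rest of the cell. Whenever $\kappa_{z}>0$,
  remove this sector and glue its two sides to each other. The result
  is still homeomorphic to a plane.

  Now replace each triangle by its hyperbolic companion. By
  Lemma~\ref{lem:companions}, this gives a hyperbolic surface $S'$ of
  finite area without cone points, homeomorphic to $\C\setminus Z$.
  The function $\log\rho$ on $S'$ is proper and $1$-Lipschitz, so $S'$
  is complete. Distinguish the cusp at $\infty$.

  Near each $z\in Z$, the level sets of $\log\rho$ are horocycles. So
  there is a decoration whose functions $b_{\xi}$ agree with
  $\log\rho$ on the lifted triangles with apex $\xi$. By
  Lemma~\ref{lem:recognize}, its function $h$ is $\log\rho$. As in
  Proposition~\ref{prop:plane}, the bases are therefore the Voronoi
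  edges, and our triangles are those of Lemma~\ref{lem:triangles}. The
  cell of $z$ has area $2\pi-\kappa_{z}$. If $\kappa_{z}>0$, then $h$
  is unbounded above on the leg where the sector was removed, so this
  leg runs up a spike and the cell is outer. Thus the decoration is
  balanced. The construction of Section~\ref{sec:polyhedra} restores
  the triangles and the sectors, and returns $Z$.
\end{proof}

Let $f:S\to\partial P$ be any realization. After applying an isometry
of $H^{3}$, we may assume that $f$ takes $v_{\infty}$ to $\infty$, so
that $P=P(Z)$ for some $Z$. Let $f'$ be the standard realization
$S'\to\partial P(Z)$ of Lemma~\ref{lem:reverse}. Then
$\psi=f'^{-1}\circ f$ is an isometry $S\to S'$ that respects the
distinguished cusps. Standard realizations are defined in terms of the
metric and the distinguished cusp alone, so $f=f'\circ\psi$ is a
standard realization of $(S,v_{\infty})$. Any two of these differ by
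an isometry of $H^{3}$. This completes the proof of
Theorem~\ref{thm:rivin}.\qed

\section{Higher genus and prescribed cone angles}
\label{sec:highergenus}

If all cusps are decorated, the minimization has no constraints and
the genus plays no role.

\begin{theorem}[prescribed areas]
  \label{thm:areas}
  Let $S$ be a connected, oriented, complete hyperbolic surface of
  finite area, and let $V\neq\emptyset$ be the set of all its
  cusps. Let $\Theta_{v}>0$, $v\in V$, be numbers whose sum is the
  area of $S$. Then there are horocycles at the cusps, unique up to
  shifts, whose Voronoi cells have areas $A_{v}=\Theta_{v}$.
\end{theorem}

\begin{proof}
  Choose any reference horocycles and define $d_{v}$ and $h_{u}$ as in
  Section~\ref{sec:variational}. The function
  $E_{\Theta}(u)=\sum\Theta_{v}u_{v}-\int_{S}h_{u}\,dA$ is invariant
  under shifts. If $\min u=u_{w}=0$, then
  $E_{\Theta}(u)\geq\sum\Theta_{v}u_{v}-\int_{S}d_{w}\,dA$. So
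  $E_{\Theta}$ attains its minimum on $\R^{V}$, and there its partial
  derivatives $\Theta_{v}-A_{v}$ vanish. Uniqueness follows as
  in~\eqref{eq:unique}, with $\Theta_{v}$ in place of $2\pi$.
\end{proof}

\begin{remark}
  The decorations of $S$ parametrize a discrete conformal class of
  piecewise euclidean metrics~\cite[Sec.~4]{glsw}. In this
  parametrization, the Delaunay edge dual to a Voronoi edge has length
  $e^{\lambda/2}$, where $\lambda=2\log a$ is the signed distance
  between the two horocycles. Up to a factor of $2$, the Delaunay
  polygon dual to a Voronoi vertex $p$ is therefore spanned by the
  apices of the companions around $p$. Its sides are perpendicular to
  their bases. So its angles are the numbers $\pi-\theta$, where
  $\theta$ runs through the angles of the Voronoi cells at
  $p$. By~\eqref{eq:GB}, the cone angle at $v$ is $A_{v}$. Given this
  parametrization, Theorem~\ref{thm:areas} is the existence and
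  uniqueness theorem of Gu, Luo, Sun and Wu for discretely conformal
  metrics with prescribed cone angles.
\end{remark}

\end{document}
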